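\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dimv}{\underline{\dim}\,}

\title{The cluster map of a cluster tube is a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 13F60, 18G80}

\begin{document}

\begin{abstract}
Zhou and Zhu attached a Laurent polynomial $X_M$ of Caldero--Chapoton type to each indecomposable rigid object $M$ of the cluster tube of rank $n>1$. They showed that these polynomials satisfy the exchange relations and are exactly the cluster variables of type $C_{n-1}$, with maximal rigid objects corresponding to clusters. We give a short, self-contained proof. We write down plane vectors $v_p$, where $v_{p+n}$ is $v_p$ turned through a right angle, and show that each $X_M$ is the determinant of two of them, up to a fixed factor. Every exchange relation, whether the extension space has dimension one or two, is then the three-term Pl\"ucker identity.
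\end{abstract}

\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are generated by a recursion, and one purpose of categorification is to replace this recursion by a closed formula. Caldero and Chapoton \cite{CC} found such a formula for Dynkin quivers, and Palu \cite{Pa} extended it to $2$-Calabi--Yau triangulated categories with a cluster tilting object. The cluster tube $\C_n$ of rank $n>1$ has no such object. Nevertheless, Buan--Marsh--Vatne \cite{BMV} showed that its maximal rigid objects mutate like the clusters of type $B_{n-1}$ or $C_{n-1}$.

Zhou and Zhu \cite{ZZ} supplied the missing formula. For a particular maximal rigid object $T$ they defined a cluster map $M\mapsto X_M$ by means of indices and quiver Grassmannians. Their main theorem has two parts. First, $X_MX_{M^*}=X_E+X_{E'}$ whenever $M,M^*$ is an exchange pair whose exchange triangles have middle terms $E,E'$. Second, the cluster map is a bijection from the indecomposable rigid objects to the cluster variables of type $C_{n-1}$, and it matches basic maximal rigid objects with clusters. Their proof stratifies the Grassmannians to compute $X_M$ in three regions of the tube. The relations, which involve up to six objects, must then be checked according to the regions in which these objects lie, and the details of this check are not given. The recent weighted version of Li \cite{Li} also rests on a verification by cases.

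The other approaches go through more general theorems. Fu--Geng--Liu \cite{FGL} allow any maximal rigid $T$; they study Grassmannians of locally free submodules along Auslander--Reiten sequences with the help of an auxiliary Grassmannian. On the level of modules, Gei\ss--Leclerc--Schr\"oer \cite{GLS} treat all acyclic seeds of finite type using convolution algebras and generalized minors, and Mou \cite{Mou} does so using a recursion under reflection functors. Labardini-Fragoso and Mou \cite{LM} treat gentle algebras of orbifolds.

Our aim is to prove the theorem of Zhou and Zhu without the case analysis and without comparing the Grassmannians of different modules. Label the indecomposable rigid objects by arcs $[p,q]$. We show that
\[
X_{M_{p,q}}=\det(v_p,v_q)/x_1
\]
for explicit vectors $v_p$ such that $v_{p+n}$ is $v_p$ turned through a right angle. This formula is the same in all regions of the tube, and the exchange relations follow from it in a few lines. The proof uses only the basic properties of tubes and their orbit categories recalled in Section~\ref{Sec:pre}, and the fact that a $k^\times$-variety has the Euler characteristic of its fixed locus.

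Several ingredients are borrowed. Plane vectors and the quarter turn come from Fomin--Zelevinsky's realization of type $C$ by $SO_2$-invariants, see \cite[Example~12.12]{FZ2} and \cite[Example~6.3.4]{FWZ}. The arcs are those of \cite{BM,HJR}. Torus actions on quiver Grassmannians are a standard device, used for instance in \cite{GLS,FGL}. The lemmas below are also essentially known, in other coordinates: Lemmas~\ref{Lem:max} and~\ref{Lem:matrix} are due to \cite{BMV}, the list of objects in Lemma~\ref{Lem:index} to \cite{V,Y}, and the indices, modules and exchange triangles are found in \cite{ZZ}. We prove all of them, so that the whole argument is on the page. What we add is the identification of the cluster map with a determinant, and the resulting proof.

Section~\ref{Sec:pre} fixes notation. Section~\ref{Sec:det} recalls the cluster map and proves the determinant formula. The first part of the main theorem is Theorem~\ref{Thm:exchange} in Section~\ref{Sec:ex}, and the second is Corollary~\ref{Cor:bij} in Section~\ref{Sec:C}.

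\section{Preliminaries}\label{Sec:pre}

Cluster algebras are taken without coefficients. A seed consists of a free generating set $\{u_i\}$ of $\mathbb{Q}(x_1,\dots,x_{n-1})$ and a skew-symmetrizable integer matrix $(a_{ij})$. Mutation at $l$ replaces $u_l$ by the element $u_l'$ with
\[
u_lu_l'=\prod_{a_{il}>0}u_i^{a_{il}}+\prod_{a_{il}<0}u_i^{-a_{il}}.
\]
It changes the signs of row $l$ and column $l$, and adds $\frac12(|a_{il}|a_{lj}+a_{il}|a_{lj}|)$ to every other entry $a_{ij}$. The sets $\{u_i\}$ obtained from an initial seed by mutations are the clusters. Their elements, the cluster variables, generate the cluster algebra.

Let $k$ be an algebraically closed field and $n>1$. The tube $\T$ is the category of finite-dimensional nilpotent representations of an oriented $n$-cycle. It is hereditary, its indecomposable objects are uniserial, and its Auslander--Reiten translation satisfies $\Ext^1_\T(Y,X)\cong D\Hom_\T(X,\tau Y)$. Number the simple objects modulo $n$ so that $\tau S_a=S_{a-1}$. For integers $p<q$ let $M_{p,q}$ be the uniserial object with composition factors $S_{p+1},\dots,S_{q-1}$, read from the socle; it is denoted by $(p+1,q-p-1)$ in \cite{ZZ}. Thus
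\[
M_{p,p+1}=0,\qquad M_{p+n,q+n}=M_{p,q},\qquad \tau M_{p,q}=M_{p-1,q-1}.
\]
We call $[p,q]$ an \emph{arc of} $Y$, of \emph{width} $q-p$, if $M_{p,q}$ is a nonzero direct summand of $Y$. The set of arcs of $Y$ is stable under translation by $n$. Two arcs \emph{cross} if they are $[p,r]$ and $[q,s]$ with $p<q<r<s$.

For $p\le p'<q\le q'$ there is a \emph{standard map}
\[
M_{p,q}\twoheadrightarrow M_{p',q}\hookrightarrow M_{p',q'},
\]
with kernel $M_{p,p'+1}$ and cokernel $M_{q-1,q'}$. If $Y$ is indecomposable, the nonzero standard maps, with $[p',q']$ running over the arcs of $Y$, form a basis of $\Hom_\T(M_{p,q},Y)$.

The cluster tube is $\C=\C_n=D^b(\T)/\tau^{-1}[1]$. It is a $2$-Calabi--Yau triangulated category and $D^b(\T)\to\C$ is a triangle functor \cite{Ke,BKL}. It has the same indecomposable objects as $\T$, its shift is $[1]=\tau$, and by construction
\begin{equation}\label{eq:hom}
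\Hom_\C(X,Y)=\Hom_\T(X,Y)\oplus\Ext^1_\T(\tau X,Y)\qquad(X,Y\in\T).
\end{equation}
This decomposition is natural for morphisms of $\T$, and projection to the first summand respects composition.

An object $R$ is \emph{rigid} if $\Ext^1_\C(R,R)=0$, and \emph{maximal rigid} if in addition $R\oplus Y$ is rigid only for $Y\in\add R$. It is \emph{basic} if no indecomposable summand is repeated. Non-isomorphic indecomposable objects $M,M^*$ form an \emph{exchange pair} if $\overline R\oplus M$ and $\overline R\oplus M^*$ are basic maximal rigid for some $\overline R$; the second sum is the \emph{mutation} of the first at $M$. The \emph{exchange triangles} are
\[
M\to E\to M^*\to M[1],\qquad M^*\to E'\to M\to M^*[1],
\]
where the maps to and from $E,E'$ are minimal left and right $\add\overline R$-approximations.

\begin{lem}\label{Lem:arcs}
\begin{enumerate}
\item[(a)] For $Y$ indecomposable, $\dim\Ext^1_\T(Y,M_{p,r})$ is the number of arcs $[q,s]$ of $Y$ with $p<q<r<s$. Hence $\Ext^1_\C(X,Y)=0$ if and only if no arc of $X$ crosses an arc of $Y$, and $M_{p,q}$ is rigid if and only if $q-p\le n$.
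\item[(b)] There are triangles in $\C$
\begin{align}
&M_{p,r}\to M_{p,s}\oplus M_{q,r}\to M_{q,s}\to M_{p,r}[1]&&(p<q<r<s),\label{eq:A}\\
&M_{q,s}\to M_{p,q}\oplus M_{r,s}\to M_{p,r}\to M_{q,s}[1]&&(p<q\le r<s).\label{eq:B}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
For (a), count the nonzero standard maps $M_{p,r}\to\tau Y$, and note that \eqref{eq:hom} gives $\Ext^1_\C(X,Y)\cong D\Ext^1_\T(Y,X)\oplus\Ext^1_\T(X,Y)$.

Dividing the inclusion $M_{p,r}\subset M_{p,s}$ by $M_{p,q+1}$ gives $M_{q,r}\subset M_{q,s}$. The resulting square is a pushout, and its short exact sequence gives \eqref{eq:A}. The standard map $M_{p,r}\to\tau M_{q,s}$ has kernel $M_{p,q}$ and cokernel $\tau M_{r,s}$. As $\T$ is hereditary, its cone is $M_{p,q}[1]\oplus\tau M_{r,s}$, which gives \eqref{eq:B}.
\end{proof}

\section{Index and the determinant formula}\label{Sec:det}

As in \cite{ZZ}, let $T=T_1\oplus\dots\oplus T_{n-1}$ with $T_i=M_{0,n+1-i}$. This object is rigid by Lemma~\ref{Lem:arcs}. Put $\D=\add T[-1]*\add T$, so that $\D[1]$ consists of the objects $Y$ admitting a triangle
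\begin{equation}\label{eq:pres}
T''\to T'\to Y\to T''[1]\qquad(T',T''\in\add T).
\end{equation}
The \emph{index} of $Y$ is $\ind Y=[T']-[T'']$, an element of the free abelian group on the $[T_i]$. It is independent of the triangle because $T'\to Y$ is a right $\add T$-approximation. We write $x^{\sum a_i[T_i]}=\prod x_i^{a_i}$. The functor $F=\Hom_\C(T[-1],-)$ takes values in right modules over $\End_\C(T[-1])$.

\begin{defn}[\cite{ZZ}]
Call a vector $e$ \emph{admissible} if $e=\dimv FY$ for some $Y\in\D\cap\D[1]$, and then set $\iota(e)=\ind Y+\ind Y[1]$. For $M$ indecomposable rigid, let
\[
X_M=x^{\ind M}\sum_{e\text{ admissible}}\chi(\Gr_e(FM))\,x^{-\iota(e)}.
\]
Here $\Gr_e$ is the variety of submodules of dimension vector $e$, and $\chi$ is the Euler characteristic ($\ell$-adic for general $k$). Extend $X$ to rigid objects by $X_0=1$ and $X_{M\oplus N}=X_MX_N$.
\end{defn}

Lemmas~\ref{Lem:index} and~\ref{Lem:iota} show that this makes sense. It is convenient to label by $r\in\{2,\dots,n\}$ everything belonging to the summand $M_{0,r}$ of $T$. So its variable is $y_r=x_{n+1-r}$, the corresponding component of $FY$ is $(FY)_r=\Hom_\C(M_{1,r+1},Y)$, and dimension vectors are written $e=(e_2,\dots,e_n)$. We also put $y_1=y_{n+1}=1$.

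\begin{lem}\label{Lem:index}
The objects of $\D[1]$ are the direct sums of the $M_{p,q}$ with $0\le p<n$ and $p<q<2n$. For these,
\[
x^{\ind M_{p,q}}=\frac{y_q}{y_{p+1}}\quad(q\le n),\qquad
x^{\ind M_{p,q}}=\frac{y_n}{y_{p+1}\,y_{q-n+1}}\quad(q\ge n).
\]
\end{lem}

\begin{proof}
For $q\le n$ use the exact sequence $0\to M_{0,p+1}\to M_{0,q}\to M_{p,q}\to0$. For $q\ge n$ rotate the triangle \eqref{eq:B} of $0<p+1\le n<q+1$ to obtain $M_{0,p+1}\oplus M_{0,q-n+1}\to M_{0,n}\to M_{p,q}$.

Conversely, suppose that an object $Y$ as in \eqref{eq:pres} has a summand $M_{p,q}$ with $0\le p<n$ and $q\ge2n$. Take $mn>q$ and $Z=M_{n,mn}[1]=M_{n-1,mn-1}$. No arc of $T$ has a multiple of $n$ in its interior, so $\Hom_\C(T,Z)=0$. Hence the standard map $M_{p,q}\to Z$ factors through $T''[1]=\tau T''$ in $\C$, and by \eqref{eq:hom} also in $\T$. But its image is uniserial of length $q-n\ge n$, whereas $\tau T''$ has Loewy length less than $n$.
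\end{proof}

By \eqref{eq:hom} we have $(FM)_r=H_r\oplus K_r$, where
\[
H_r=\Hom_\T(M_{1,r+1},M),\qquad K_r=\Ext^1_\T(M_{0,r},M).
\]
The inclusions $M_{1,r}\subset M_{1,r+1}$ induce \emph{restriction maps} $H_r\to H_{r-1}$ and $K_r\to K_{r-1}$.

\begin{lem}\label{Lem:module}
Let $M=M_{p,q}$ with $1\le p<n$ and $p<q<2n$. Then $H_r\cong k$ for $p<r<q$ and $K_r\cong k$ for $0<q-n<r$, and these spaces vanish otherwise. Every restriction map between nonzero spaces is bijective.
\end{lem}

\begin{proof}
A basis of $H_r$ is indexed by the arcs $[p',q']$ of $M$ with $0<p'<r<q'$, and only $[p,q]$ can qualify. Standard maps restrict to standard maps. By Lemma~\ref{Lem:arcs}, $\dim K_r$ counts the $j$ with $p<jn<q<jn+r$, and only $j=1$ can qualify. The map $K_r\to K_{r-1}$ is onto because $\T$ is hereditary.
\end{proof}

For $1\le p\le i\le n$ let $d(p,i)$ be the indicator vector of $\{r\mid p<r\le i\}$. Put $\hat y^{\,e}=\prod_{r=2}^n(y_{r-1}/y_{r+1})^{e_r}$. By telescoping,
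\begin{equation}\label{eq:tel}
\hat y^{\,d(p,i)}=\frac{y_py_{p+1}}{y_iy_{i+1}}.
\end{equation}

\begin{lem}\label{Lem:iota}
A vector $e\in\mathbb{N}^{n-1}$ is admissible if and only if $e_n$ is even. In that case $x^{-\iota(e)}=\hat y^{\,e}$, for every choice of $Y$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Lem:index} to $Y$ and $Y[1]$, noting that $M_{0,q}[1]=M_{n-1,q+n-1}$. It shows that $\D\cap\D[1]$ consists of the direct sums of the objects in the first column below. The other columns are read off from Lemmas~\ref{Lem:module} and~\ref{Lem:index}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
Y&\dimv FY&x^{-\ind Y-\ind Y[1]}\\\hline
T_i&0&1\\
M_{p,q},\ \ 1\le p<q\le n&d(p,q-1)&y_py_{p+1}/(y_{q-1}y_q)\\
M_{p,q+n},\ \ 1\le p,q<n&d(p,n)+d(q,n)&y_py_{p+1}y_qy_{q+1}/y_n^2
\end{array}
\]
In each row $e=\dimv FY$ has $e_n$ even, and the last entry is $\hat y^{\,e}$ by \eqref{eq:tel}. The unit vectors $d(r-1,r)$ with $r<n$ and the vector $2d(n-1,n)$ all occur, so every $e$ with $e_n$ even is admissible.
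\end{proof}

For $1\le p\le n$ put
\[
t_p=\sum_{i=p}^{n-1}\frac{y_n}{y_iy_{i+1}},\qquad v_p=y_p\,(t_p,1).
\]
Extend this to all $p\in\mathbb{Z}$ by $v_{p+n}=Jv_p$, where $J(\xi,\eta)=(-\eta,\xi)$, and set
\[
\Delta_{p,q}=\det(v_p,v_q)/y_n.
\]
Since $\det J=1$ and $\det(u,Jw)$ is the scalar product $u\cdot w$, we have
\begin{equation}\label{eq:sym}
\Delta_{p+n,q+n}=\Delta_{p,q},\qquad \Delta_{p,q+n}=v_p\cdot v_q/y_n=\Delta_{q,p+n}.
\end{equation}

\begin{thm}\label{Thm:det}
$X_{M_{p,q}}=\Delta_{p,q}$ whenever $0<q-p\le n$.
\end{thm}

\begin{proof}
By periodicity we may take $0\le p<n$. From $v_n=(0,y_n)$ we get $v_0=(y_n,0)$. As $FT=0$, this gives $X_{M_{0,q}}=y_q=\Delta_{0,q}$. Let $p\ge1$ from now on.

For $s<n$, Lemma~\ref{Lem:module} shows that the only nonzero morphisms $M_{1,r+1}\to M_{1,s+1}$ in $\C$ are multiples of inclusions. Hence a family of subspaces $U_r\subseteq(FM)_r$ with $U_n=0$ is a submodule if and only if it is stable under restriction.

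Let $M=M_{p,q}$ with $q\le n$. Then $K=0$ and $H_n=0$, so $FM$ has one submodule of each dimension vector $d(p,i)$, $p\le i<q$, and no others. Therefore
\begin{equation}\label{eq:X1}
X_M=\frac{y_q}{y_{p+1}}\sum_{i=p}^{q-1}\frac{y_py_{p+1}}{y_iy_{i+1}}=\frac{y_py_q}{y_n}(t_p-t_q)=\Delta_{p,q}.
\end{equation}

It remains to treat $M=M_{p,q+n}$ with $1\le q\le p<n$. Here $\dim(FM)_n=2$ and all restriction maps are onto, so $FM$ is the only submodule with $e_n=2$. For $e_n=0$, let $k^\times$ act on $\Gr_e(FM)$ by scaling every $K_r$ and fixing every $H_r$; this commutes with restriction. The fixed points are the sums of a restriction-stable family in $H$ and one in $K$. Over all $e$ with $e_n=0$ there is thus one fixed point for each pair $p\le i<n$, $q\le j<n$, and its dimension vector is $d(p,i)+d(q,j)$. A $k^\times$-variety and its fixed locus have the same Euler characteristic \cite{BB}, so
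\begin{equation}\label{eq:X2}
\begin{aligned}
X_M&=\frac{y_n}{y_{p+1}y_{q+1}}\Bigl(\hat y^{\,d(p,n)}\hat y^{\,d(q,n)}+\sum_{i=p}^{n-1}\hat y^{\,d(p,i)}\sum_{j=q}^{n-1}\hat y^{\,d(q,j)}\Bigr)\\
&=\frac{y_py_q}{y_n}(1+t_pt_q)=\Delta_{p,q+n},
\end{aligned}
\end{equation}
by \eqref{eq:tel} and \eqref{eq:sym}.
\end{proof}

\section{Exchange relations}\label{Sec:ex}

Let $\Pi_c$ be a convex polygon with consecutive vertices $c,c+1,\dots,c+n$. The triangles of a triangulation of $\Pi_c$ will be called \emph{faces}.

\begin{lem}\label{Lem:max}
The basic maximal rigid objects are the sums $M_{c,c+n}\oplus\bigoplus M_{p,q}$, where $c\in\mathbb{Z}$ and $[p,q]$ runs over the diagonals of a triangulation of $\Pi_c$.
\end{lem}

\begin{proof}
Let $[c,d]$ be a widest arc of a maximal rigid object $R$. An arc with $c$ in its interior crosses $[c,d]$ or is wider. So no arc of $R$ has $c$ or $c+n$ in its interior, and $M_{c,c+n}\in\add R$ by maximality. By Lemma~\ref{Lem:arcs}, an indecomposable rigid object has no extensions with $M_{c,c+n}$ if and only if it has an arc inside $[c,c+n]$. Two such objects have no extensions if and only if these arcs do not cross.
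\end{proof}

\begin{lem}\label{Lem:flip}
A basic maximal rigid object $\overline R\oplus M$, with $M$ indecomposable, has exactly one mutation $\overline R\oplus M^*$ at $M$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\{M,M^*\}=\{M_{p,r},M_{q,s}\}$ with $p<q<r<s\le p+n$, and the exchange triangles are \eqref{eq:A} and \eqref{eq:B}.
\item[(ii)] $M=M_{p,p+n}$ and $M^*=M_{q,q+n}$ with $p<q<p+n$, and $E=M_{q,p+n}^{\oplus2}$, $E'=M_{p,q}^{\oplus2}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is a diagonal of the triangulation, then $\overline R$ contains $M_{c,c+n}$. By Lemma~\ref{Lem:max}, $M^*$ is the other diagonal of the quadrilateral $p<q<r<s$ around $M$. The middle terms of \eqref{eq:A} and \eqref{eq:B} consist of the sides of this quadrilateral.

Otherwise $M=M_{p,p+n}$ is a side of a face $p<q<p+n$. Any replacement for $M$ has width $n$, so its ends lie in the interior of no arc of $\overline R$. This leaves only $M_{q,q+n}$. It does occur: to triangulate $\Pi_q$, keep the faces inside $[q,p+n]$, translate those inside $[p,q]$ by $n$, and add the face $q<p+n<q+n$. The triangles \eqref{eq:B} of $q<p+n<q+n<p+2n$ and of $p<q<p+n<q+n$ have the stated middle terms.

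In both cases the middle terms lie in $\add\overline R$. The maps to and from them are approximations because $\overline R\oplus M$ and $\overline R\oplus M^*$ are rigid. They are minimal because $M,M^*\notin\add\overline R$.
\end{proof}

\begin{thm}\label{Thm:exchange}
If $M,M^*$ is an exchange pair whose exchange triangles have middle terms $E,E'$, then $X_MX_{M^*}=X_E+X_{E'}$.
\end{thm}

\begin{proof}
Any four plane vectors satisfy the Pl\"ucker identity, so
\[
\Delta_{p,r}\Delta_{q,s}=\Delta_{p,s}\Delta_{q,r}+\Delta_{p,q}\Delta_{r,s}.
\]
By Theorem~\ref{Thm:det}, this is the assertion in case (i). For $r=p+n$ and $s=q+n$ it becomes $\Delta_{p,p+n}\Delta_{q,q+n}=\Delta_{q,p+n}^2+\Delta_{p,q}^2$ by \eqref{eq:sym}, which is the assertion in case (ii).
\end{proof}

\begin{rem}
In Li's weighted cluster map \cite{Li}, the factor $1+t_pt_q$ of \eqref{eq:X2} becomes $1+zt_p+t_pt_q$. This amounts to taking $J(\xi,\eta)=(-\eta,\xi+z\eta)$, a map of determinant $1$ and trace $z$. Then $\Delta_{p,q+n}=\Delta_{q,p+n}+z\Delta_{p,q}$, and the Pl\"ucker identity also yields the generalized exchange relations of that paper.
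\end{rem}

\section{Cluster variables of type C}\label{Sec:C}

To a basic maximal rigid object $R$ one attaches a matrix $A_R=(a_{LM})$ indexed by its indecomposable summands. The entry $a_{LM}$ is the multiplicity of $L$ in $E$ minus its multiplicity in $E'$, for the exchange triangles at $M$.

Let $Q_R$ be the usual quiver of the triangulation. It has a cycle
\[
M_{p,q}\to M_{p,r}\to M_{q,r}\to M_{p,q}
\]
for each face $p<q<r$, with the zero objects deleted. Lemma~\ref{Lem:flip} says that $E$ is the sum of the successors of $M$ in $Q_R$ and $E'$ is the sum of its predecessors, both doubled when $M$ has width $n$. So $E$ and $E'$ have no common summand, and $A_R$ is the matrix
\[
\bigl(\#\{M\to L\}-\#\{L\to M\}\bigr)_{L,M}
\]
with the column of the widest summand doubled. In particular $Q_T$ is $T_{n-1}\to\dots\to T_1$, and the nonzero entries of $A_T$ are $a_{i,i+1}=1$, $a_{21}=-2$, and $a_{i+1,i}=-1$ for $i\ge2$. This matrix is of type $C_{n-1}$.

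\begin{lem}\label{Lem:matrix}
If $R^*$ is the mutation of $R$ at $M$, then $A_{R^*}$ is the mutation of $A_R$ at $M$.
\end{lem}

\begin{proof}
In case (i) of Lemma~\ref{Lem:flip} we have an ordinary flip. Quiver mutation at $M$ interchanges the cycles of the faces $p<q<r$ and $p<r<s$ with those of $p<q<s$ and $q<r<s$, and leaves the other arrows alone. Doubling a column other than that of $M$ commutes with mutation at $M$.

In case (ii) put $L=M_{p,q}$ and $N=M_{q,p+n}$. By the proof of Lemma~\ref{Lem:flip}, the only change in the quiver is that the cycle $L\to M\to N\to L$ is reversed. This changes the signs of the row and column of $M$ and, if $L,N\ne0$, of $a_{NL}=-1$ and $a_{LN}=1$. Matrix mutation does the same, since $(a_{NM},a_{ML})=(2,1)$ and $(a_{LM},a_{MN})=(-2,-1)$.
\end{proof}

\begin{cor}\label{Cor:bij}
Let $\mathcal A$ be the cluster algebra of type $C_{n-1}$ with initial seed $(\{x_1,\dots,x_{n-1}\},A_T)$. Then $M\mapsto X_M$ is a bijection from the isomorphism classes of indecomposable rigid objects of $\C_n$ to the cluster variables of $\mathcal A$. Under it, the isomorphism classes of basic maximal rigid objects correspond bijectively to the clusters. In particular the $X_M$ generate $\mathcal A$.
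\end{cor}

\begin{proof}
Assign to a basic maximal rigid object $R$ the pair $(\{X_M\},A_R)$, where $M$ runs over its indecomposable summands. For $R=T$ this is the initial seed. By Theorem~\ref{Thm:exchange} and Lemma~\ref{Lem:matrix}, mutating $R$ mutates the pair as a seed. Every $R$ is reached from $T$: flips connect all triangulations of $\Pi_p$, and case (ii) with $q=p+1$ leads from $\Pi_p$ to $\Pi_{p+1}$. Every indecomposable rigid object is a summand of some $R$ by Lemma~\ref{Lem:max}. Hence both maps are well defined and surjective.

It remains to see that $X_M$ determines $M$. We have $X_{T_i}=x_i$. The Laurent polynomials \eqref{eq:X1} and \eqref{eq:X2} are sums of monomials with positive coefficients, so their reduced denominators can be read off term by term. They are
\[
y_{p+1}\cdots y_{q-1}\quad(p+2\le q\le n)\qquad\text{and}\qquad (y_{p+1}\cdots y_{n-1})(y_{q+1}\cdots y_n)\quad(q\le p<n),
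\]
respectively. These monomials differ from $1$ and from each other. So the first map is injective, and therefore so is the second.
\end{proof}

\end{document}
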